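\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{q}{Question}[section]

\begin{document}

\title{Shadowing, odometers and nearly continuous Kakutani equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the systems that are nearly continuously Kakutani equivalent to the binary odometer by a property of shadowing type (CSP). We show that near unique ergodicity and the measurable Kakutani class do not determine the nearly continuous class: the odometer has continuum many pairwise inequivalent strictly ergodic models. We also verify CSP for primitive substitutions, uniquely ergodic interval exchanges and uniquely ergodic Lipschitz skew products over rotations.
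\end{abstract}

\maketitle

\section{Introduction}

{\em Kakutani equivalence} identifies two ergodic transformations when they have isomorphic induced maps. It is called {\em even} when the two inducing sets have the same measure. The simplest class is that of the binary odometer, the map $y\mapsto y+1$ on the group $Z$ of dyadic integers. By the work of Feldman \cite{F}, Katok \cite{Kat}, and Ornstein, Rudolph and Weiss \cite{ORW}, this class consists of the loosely Bernoulli transformations of zero entropy, also called {\em loosely Kronecker}.

{\em Nearly continuous}, or finitary, dynamics asks which measurable equivalences can be made continuous after the removal of a null set \cite{DK}. Ornstein's theorem and Dye's theorem both survive this requirement \cite{KS,JS}. Del Junco, Rudolph and Weiss \cite{JRW} introduced the nearly continuous version of even Kakutani equivalence. They proved that it is strictly finer than the measurable one, by means of a property called {\em near unique ergodicity}. Their work leaves the following problem.

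\begin{ques}
If two nearly uniquely ergodic systems are evenly Kakutani equivalent, are they nearly continuously Kakutani equivalent? In particular, is this so for loosely Kronecker systems? If not, which systems are equivalent to the odometer?
\end{ques}

The earlier results that we know of are all positive, and treat one family at a time. Equivalence to the binary odometer was proved for all odometers by Roychowdhury and Rudolph \cite{RR}, for irrational rotations by Dykstra and Rudolph \cite{DR}, for minimal isometries and strongly rank one systems by Springer \cite{Sp}, and for the Morse system by Dykstra and \c{S}ahin \cite{DS}. In this paper we answer all three parts of the question.
\begin{itemize}
\item We define the {\em common shadowing property} (abbrev.\:CSP) and prove that it characterizes the class of the odometer.
\item We construct continuum many pairwise inequivalent strictly ergodic subshifts, all measurably isomorphic to the odometer. The first two parts of the question therefore have a negative answer.
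\item We give a sufficient condition for CSP in terms of complexity, and obtain new families of systems equivalent to the odometer.
\end{itemize}

Our construction has a parallel in work of Kawaguchi \cite{Ka}. For a chain transitive map, two points in one class of a cyclic decomposition of period $m$ are joined by chains whose lengths are arbitrary large multiples of $m$ (property (P4) in \cite{Ka}; see also \cite{RW}). In \cite[Lemma 1.1]{Ka}, such chains are inserted on a sparse set of times, at finer and finer scales, to repair a pseudo-orbit without changing its phase in the odometer factor. Here we {\em create} an odometer phase. An analogue of the connecting property serves as an inductive hypothesis, condition (F) in Section 3, and we show that it survives when the phase is prescribed outside a sparse set of times. Our systems need not have the usual shadowing property.

We now give the definitions. A {\em system} $(X,\mu,T)$ consists of a Borel subset $X$ of a Polish space, a non-atomic Borel probability measure $\mu$, and an ergodic $\mu$-preserving homeomorphism $T$ of $X$. We discard invariant null sets freely. A set is {\em nearly clopen} if it agrees almost everywhere both with an open set and with a closed set. If $A$ is nearly clopen and $\mu(A)>0$, then the induced map $T_A$, with the normalized measure, is again a system.

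\begin{defi}
Let $(X,\mu,T)$ and $(Y,\mu',S)$ be systems, and let $\phi$ be a measure-preserving homeomorphism between invariant subsets of full measure. If $\phi\circ T=S\circ\phi$, the systems are {\em nearly continuously conjugate}. They are {\em nearly continuously Kakutani equivalent} if $\phi$ maps orbits onto orbits and conjugates $T_A$ to $S_{\phi(A)}$ for some nearly clopen set $A$ of positive measure.
\end{defi}

\begin{rem}
Some authors require the orbit cocycles to be continuous and the sets of full measure to be $G_\delta$. The equivalences that we construct have continuous cocycles, and they extend to $G_\delta$ sets by Lavrentiev's theorem. Our results thus hold under these conventions too.
\end{rem}

\begin{defi}
A system is {\em nearly uniquely ergodic} if, for every nearly clopen set $C$, the averages $\frac1n\sum_{i=0}^{n-1}1_C\circ T^i$ converge to $\mu(C)$ in $L^\infty(\mu)$.
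\end{defi}

A strictly ergodic homeomorphism of an infinite compact metric space has this property, as one sees by applying unique ergodicity to the open set and the closed set that represent $C$.

The next notion is a symbolic pseudo-orbit in which the places and the maximal sizes of the jumps are fixed in advance.

\begin{defi}
A {\em pattern} over a finite alphabet $\mathcal P$ is a non-empty finite word $\pi$ over $\mathcal P\cup\{*\}$. Its length, stars included, is $|\pi|$. It is a {\em $\delta$-pattern} if it has at most $\delta|\pi|$ stars. A {\em realization} of $\pi$ is a word obtained by replacing each star either by one letter or by nothing.

If $\mathcal P$ is a finite partition of $X$, we say that $x$ {\em shadows} $\pi$ if the name $(\mathcal P(T^ix))_{i\ge0}$ begins with a realization of $\pi$. A pattern is {\em common} if almost every point shadows it. The system has the {\em common shadowing property} if every finite partition into nearly clopen sets admits a common $\delta$-pattern for every $\delta>0$.
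\end{defi}

Our first result is the equivalence theorem.

\begin{thm}\label{A}
For any system $(X,\mu,T)$, the following are equivalent:
\begin{itemize}
\item[(1)] $T$ has CSP,
\item[(2)] $T$ is nearly uniquely ergodic and is nearly continuously Kakutani equivalent to the binary odometer,
\item[(3)] $T$ is nearly uniquely ergodic, and for every $\alpha\in(0,1)$ there is a nearly clopen set $A$ with $\mu(A)=\alpha$ such that $T_A$ is nearly continuously conjugate to the binary odometer.
\end{itemize}
\end{thm}

This also describes the whole class of the odometer, with no assumption on the system.

\begin{cor}\label{Acor}
A system is nearly continuously Kakutani equivalent to the binary odometer if and only if $T_A$ has CSP for some nearly clopen set $A$ of positive measure.
\end{cor}

The second result shows that measurable data and strict ergodicity together are far from determining the class.

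\begin{thm}\label{B}
There are strictly ergodic subshifts $X_\omega\subset\{0,1\}^{\mathbb Z}$, $\omega\in\{0,1\}^{\mathbb N}$, such that
\begin{itemize}
\item[(1)] every $X_\omega$ is measurably isomorphic to the binary odometer,
\item[(2)] no $X_\omega$ is nearly continuously Kakutani equivalent to the binary odometer,
\item[(3)] $X_\omega$ and $X_{\omega'}$ are not nearly continuously Kakutani equivalent if $\omega\ne\omega'$.
\end{itemize}
\end{thm}

\begin{rem}
There are related results in which no change of time is allowed. Garc\'ia-Ramos, J\"ager and Ye \cite{GJY} characterize, by diam-mean equicontinuity, the minimal systems that are almost surely one-to-one over their maximal equicontinuous factor. Downarowicz and Glasner \cite{DG} construct measurably isomorphic extensions that are not almost one-to-one. In Theorem \ref{B}, the obstruction has to persist under every nearly continuous change of time.
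\end{rem}

The third result is a way to verify CSP.

\begin{thm}\label{C}
Let $T$ be a strictly ergodic, loosely Kronecker homeomorphism of an infinite compact metric space $(X,d)$. Suppose that for all $\epsilon,\delta>0$ there is $k$ such that, for infinitely many $n$, some points $x_1,\dots,x_k$ satisfy the following condition:
\begin{itemize}
\item[(B)] for every $x\in X$ there are $i\le k$ and $0\le j\le\delta n$ with $d(T^{j+t}x,T^tx_i)<\epsilon$ for all $0\le t<n$.
\end{itemize}
Then $T$ has CSP.
\end{thm}

For a subshift $X$, let $p_X(n)$ be the number of its words of length $n$.

\begin{cor}\label{Ccor}
The following systems are nearly continuously Kakutani equivalent to the binary odometer:
\begin{itemize}
\item[(1)] infinite strictly ergodic subshifts with $\liminf_n p_X(n)/n<\infty$, in particular all aperiodic primitive substitution subshifts,
\item[(2)] uniquely ergodic interval exchange transformations satisfying Keane's condition,
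\item[(3)] minimal isometries of infinite compact metric spaces,
\item[(4)] uniquely ergodic maps $(u,v)\mapsto(u+\beta,v+f(u))$ of $\mathbb T^2$, where $f\colon\mathbb T\to\mathbb T$ is Lipschitz.
\end{itemize}
\end{cor}

Item (3) is known \cite{RR,DR,Sp}, and item (1) contains the theorem of \cite{DS}.

\begin{q}
Does the time-one map of the horocycle flow of a compact hyperbolic surface have CSP?
\end{q}

The rest of the paper has four sections. Section 2 contains background and the basic properties of CSP. Theorem \ref{A} and Corollary \ref{Acor} are proved in Section 3, Theorem \ref{B} in Section 4, and Theorem \ref{C} and Corollary \ref{Ccor} in Section 5.

\section{Preliminaries}

The first three lemmas below are known in substance. We include their short proofs.

\subsection{Induced systems}

To obtain an equivalence, it is enough to conjugate two induced maps (cf.\:\cite{Sp}).

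\begin{lem}\label{extend}
Let $(X,\mu,T)$ and $(Y,\mu',S)$ be systems, and let $A\subset X$, $B\subset Y$ be nearly clopen with $\mu(A)=\mu'(B)>0$. Every nearly continuous conjugacy $\psi$ from $T_A$ to $S_B$ extends to a nearly continuous Kakutani equivalence with continuous orbit cocycles.
\end{lem}

\begin{proof}
We may assume that $A$ and $B$ are clopen and that all return times are finite. Write the points of $X\setminus A$ as $T^ia$ and those of $Y\setminus B$ as $S^j\psi(a)$, where $a\in A$ and $i,j\ge1$ are less than the respective return times. Enumerate the triples $(n,i,j)\in\mathbb Z\times\mathbb N^2$. At step $(n,i,j)$, match $T^ia$ with $S^j\psi(T_A^na)$ whenever both are of the above form and neither has been matched before.

Each step is a measure-preserving homeomorphism between clopen sets. The two sets of points that are never matched therefore have equal measure. If this measure were positive, the ergodicity of $T_A$ would give two such points related by some triple, and they would have been matched at that step. So almost all points are matched. After removing the exceptional orbits, we obtain an orbit equivalence which, like its inverse, is continuous on each piece of a partition into open sets. Its cocycles are locally constant.
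\end{proof}

\subsection{Cantor models}

The next lemma goes back to Denker and Keane \cite{DK}.

\begin{lem}\label{model}
A nearly uniquely ergodic system is nearly continuously conjugate to a strictly ergodic homeomorphism of a Cantor set.
\end{lem}

\begin{proof}
Take a countable base of sets with null boundaries, and let $\mathcal A$ be the $T$-invariant algebra that it generates. After removing an invariant null set, every non-empty $C\in\mathcal A$ is clopen and has positive measure, and the averages of $1_C$ converge uniformly to $\mu(C)$. Then $X$ embeds, topologically and equivariantly, as a dense subset of the Stone space of $\mathcal A$. There the averages of each non-empty clopen set converge uniformly to a positive constant, which gives strict ergodicity. There are no isolated points, since $\mu$ has no atoms.
\end{proof}

\subsection{Loosely Kronecker systems}

A system is loosely Kronecker if and only if, for every finite partition and every $\zeta>0$, the following holds for all large $\ell$: there is a set of measure greater than $1-\zeta$ on which any two names of length $\ell$ have a common subsequence of length at least $(1-\zeta)\ell$. Systems of finite rank and systems with discrete spectrum are loosely Kronecker, and so are ergodic compact group extensions of loosely Kronecker systems. For these facts, see \cite{Kat,ORW}.

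Unique ergodicity makes the condition uniform, as shown by Garc\'ia-Ramos and Kwietniak \cite{GK}.

\begin{lem}\label{match}
Let $T$ be a uniquely ergodic, loosely Kronecker homeomorphism of a compact metric space, and let $\epsilon,\zeta>0$. For all large $n$ and all $x,x'\in X$, there are a set $I\subset\{0,\dots,n-1\}$ with $|I|\ge(1-\zeta)n$ and a strictly increasing map $\sigma\colon I\to\{0,\dots,n-1\}$ such that $d(T^tx,T^{\sigma(t)}x')<\epsilon$ for $t\in I$.
\end{lem}

\begin{proof}
Put $\zeta'=\zeta/6$. Apply the above criterion with $\zeta'$ to a partition into sets of diameter less than $\epsilon$ with null boundaries. We get $\ell$ and a set $G$ of measure greater than $1-\zeta'$, which we may take to be open. For large $n$, every orbit segment of length $n$ is outside $G$ at no more than $2\zeta'n$ times. Some residue class modulo $\ell$ contains at most $2\zeta'n/\ell$ of these times. Take the first $\lfloor n/\ell\rfloor-1$ blocks of length $\ell$ that start in this class. Do this for both $x$ and $x'$, pair the blocks in order, and match inside each pair whose two blocks start in $G$. This matches at least $(1-\zeta')(n-2\ell-4\zeta'n)\ge(1-\zeta)n$ times, for large $n$.
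\end{proof}

\subsection{Basic properties of CSP}

CSP is clearly invariant under nearly continuous conjugacy. Prefixes and concatenations of common patterns are common. If the partition is clopen and $\mu$ has full support, then a common pattern is shadowed by every point, because the set of points that shadow it is clopen.

\begin{lem}\label{nue}
A system with CSP is nearly uniquely ergodic.
\end{lem}

\begin{proof}
Let $\pi$ be a common $\delta$-pattern for $\{C,X\setminus C\}$, of length $\ell$, containing the letter $C$ exactly $c$ times. Almost every name is a concatenation of realizations of $\pi$. In each realization, the frequency of $C$ lies between $c/\ell$ and $(c+\delta\ell)/((1-\delta)\ell)$. Hence, for all large $n$, the $n$-th average of $1_C$ lies almost everywhere in an interval of length $3\delta/(1-\delta)$. This interval contains the integral $\mu(C)$.
\end{proof}

\begin{lem}\label{induce}
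Let $T$ be nearly uniquely ergodic and let $A$ be nearly clopen with $\mu(A)>0$. Then $T$ has CSP if and only if $T_A$ has CSP.
\end{lem}

\begin{proof}
By near unique ergodicity, there is $H$ such that almost every orbit visits $A$ in every $H$ consecutive steps.

Suppose that $T$ has CSP, and let $\mathcal Q$ be a finite nearly clopen partition of $A$. Take a common $\delta$-pattern $\pi$ for $\mathcal Q\cup\{X\setminus A\}$ and delete all the letters $X\setminus A$. The result is a common pattern for $T_A$ and $\mathcal Q$. It has at most $\delta|\pi|$ stars, and its length is at least $(1-\delta)|\pi|/H$. Thus $T_A$ has CSP.

Conversely, let $\mathcal P$ be a finite nearly clopen partition of $X$. Partition $A$ according to the $\mathcal P$-name read before the first return, and let $\pi$ be a common $\delta$-pattern for $T_A$ and this partition. By repeating $\pi$, we may assume $|\pi|\ge1/\delta$. Replace each letter by the corresponding $\mathcal P$-word and each star by $H$ stars, and put $H$ stars in front. This gives a common $2H\delta$-pattern for $T$ and $\mathcal P$.
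\end{proof}

\begin{lem}\label{odo}
The binary odometer has CSP.
\end{lem}

\begin{proof}
Let $\mathcal P$ be a finite nearly clopen partition of $Z$. If $m$ is a large power of two, then all but $\delta m/2$ of the classes $j+mZ$, $0\le j<m$, are contained in an atom of $\mathcal P$ up to a null set. Let $w$ list these atoms in order, with a star for each exceptional class. For large $k$, the pattern $*^mw^k$ is a common $\delta$-pattern.
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollary \ref{Acor}}

In the two lemmas of this section, $T$ is a strictly ergodic homeomorphism of a Cantor set $X$, and $\alpha\in(0,1)$ is fixed. We look for a set $A$ and a phase $\theta\colon X\to Z$ with $\theta(Tx)=\theta(x)+1_A(x)$. They will be determined by a decreasing sequence of clopen constraints.

A {\em rule} is a clopen set $K\subset X\times Z\times\{0,1\}$. A {\em $K$-chain} of length $n$ from $(x,y)$ is a sequence $(a_i)_{i=0}^{n-1}$ in $\{0,1\}$ such that
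\[
(T^ix,\;y+a_0+\dots+a_{i-1},\;a_i)\in K\qquad(0\le i<n).
\]
The middle coordinate is the {\em phase} at step $i$, and $\sum_ia_i$ is the {\em advance} of the chain. We call $K$ {\em flexible} if there are a non-empty clopen set $W\subset X$, a power of two $m$, and $\rho\in(0,1)$ with the following property:
\begin{itemize}
\item[(F)] if $n\ge1$, $x\in W$, $T^nx\in W$, $y\in mZ$, $s\in m\mathbb Z$ and $|s-\alpha n|\le\rho n$, then there is a $K$-chain from $(x,y)$ of length $n$ and advance $s$.
\end{itemize}
The rule $X\times Z\times\{0,1\}$ is flexible, with $W=X$, $m=1$ and $\rho=\min\{\alpha,1-\alpha\}$.

Given a flexible rule $K$ and $\epsilon\in(0,1)$, we normalize the data as follows. Put
\[
\kappa=\alpha\epsilon\rho/100.
\]
Condition (F) persists when $m$ is doubled or $W$ is shrunk. So we may assume that $m>1/\epsilon$, that membership in $K$ depends on $y$ only modulo $m$, and that the return time $r$ to $W$ satisfies $r\ge m/\kappa$. Let $H=\max r$. For $x\in W$, choose $s(x)\in m\mathbb Z$ with
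\begin{equation}\label{std}
|s(x)-\alpha r(x)|\le m\le\kappa r(x).
\end{equation}
By (F), there is a $K$-chain $\gamma(x)$ from $(x,0)$ of length $r(x)$ and advance $s(x)$. It is also a $K$-chain from $(x,y)$ for every $y\in mZ$. We call it the {\em standard chain} at $x$.

Since $K$ is clopen, we may choose $s$ and $\gamma$ locally constant. Fix a clopen partition $\mathcal Q$ of $W$ such that $r$, $s$ and $\gamma$ are constant on each $Q\in\mathcal Q$. We take it so fine that the sets $T^iQ$, $0\le i<r(Q)$, have diameter less than $\epsilon$, and that their union, the {\em column} over $Q$, has measure less than $\epsilon/2$.

The first lemma makes the point determine the phase.

\begin{lem}\label{stepX}
Let $K$ be flexible and $\epsilon\in(0,1)$. There are a flexible rule $K'\subset K$, a power of two $m>1/\epsilon$, and a clopen set $U\subset X$ with $\mu(U)<\epsilon$, such that for $x\notin U$ the condition $(x,y,a)\in K'$ determines $a$ and determines $y$ modulo $m$.
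\end{lem}

\begin{proof}
Let $U$ be a union of columns with $\epsilon/2<\mu(U)<\epsilon$. We obtain $K'$ from $K$ by imposing the standard chains outside $U$. That is, if $x\in T^iQ$, $0\le i<r(Q)$, the column over $Q$ is not in $U$, and $\gamma(Q)=(a_j)_j$, we keep $(x,y,a)$ only when
\[
a=a_i\quad\text{and}\quad y\equiv a_0+\dots+a_{i-1}\pmod m.
\]
It remains to show that $K'$ is flexible.

By unique ergodicity, every orbit segment of sufficiently large length $n$ spends at least $\epsilon n/2$ steps in $U$. Choose a non-empty clopen set $W'\subset W$ whose return times are this large. Let $x,T^nx\in W'$ and $y\in mZ$. Concatenating standard chains gives a $K'$-chain from $(x,y)$ of length $n$. By \eqref{std}, its advance is within $\kappa n$ of $\alpha n$.

Consider one passage through a column of height $r$ in $U$. By (F) and \eqref{std}, we can change the advance of this passage by any multiple of $m$ of absolute value at most $(\rho-\kappa)r$. The largest such multiple is at least $(\rho-2\kappa)r\ge\rho r/2$. These changes keep the phase in $mZ$ at each visit to $W$, so they can be made independently, and they produce $K'$-chains. Together they change the advance by any multiple of $m$ of absolute value at most $\epsilon\rho n/4$. Since $\kappa\le\epsilon\rho/8$, condition (F) holds for $K'$ with the data $(W',m,\epsilon\rho/8)$.
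\end{proof}

The second lemma makes the phase determine the point.

\begin{lem}\label{stepZ}
Suppose that $T$ has CSP. Let $K$ be flexible and $\epsilon\in(0,1)$. There are a flexible rule $K'\subset K$ and a clopen set $V\subset Z$ of Haar measure less than $\epsilon$, such that for $y\notin V$ the set $\{x\colon(x,y,1)\in K'\}$ has diameter less than $\epsilon$.
\end{lem}

\begin{proof}
Fix an integer $C\ge H/\kappa$. By Lemma \ref{induce}, there is a $\delta$-pattern $\pi$ over $\mathcal Q$ that every point of $W$ shadows under $T_W$. The small number $\delta$ is specified below. Put $\ell=|\pi|$.

{\em Step 1: widening the stars.} Read $\pi$ from left to right with a counter that starts at zero. A star raises the counter by $C$, and a letter lowers it by one if it is positive. A {\em gap} is a stretch that begins with a star read at counter zero and ends when the counter returns to zero. A gap with $c$ stars thus has exactly $Cc$ letters. If the last gap is unfinished, we remove it from $\pi$. The letters outside the gaps are called {\em fixed}. All the gaps together, including the removed one, have at most $(C+1)\delta\ell$ symbols.

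Now $\pi$ is a sequence of {\em pieces}, each being a fixed letter or a gap. For a piece $p$, let $r(p)$ and $s(p)$ be the sums of $r(Q)$ and $s(Q)$ over its letters. Let $s_*=\sum_ps(p)$. Since $1\le s(Q)\le H$, the gaps contribute at most $H(C+1)\delta\ell$ to $s_*$, while $s_*\ge(1-(C+1)\delta)\ell$. We choose $\delta$ so small that there are fixed letters and the gaps contribute at most $\epsilon s_*/4$.

{\em Step 2: chains along the pattern.} A realization of a piece $p$ with $c$ stars corresponds to a $T$-orbit segment between two visits to $W$. Its length $n$ satisfies
\[
r(p)\le n\le r(p)+cH\le(1+\kappa)r(p),
\]
because $r(p)\ge Cc$. With \eqref{std}, this gives $|s(p)-\alpha n|\le2\kappa n$. By (F), the segment carries a $K$-chain of advance exactly $s(p)$, starting from any phase in $mZ$. When $p$ is a fixed letter, we use the standard chain.

Concatenating, we obtain for all $x\in W$ and $y\in mZ$ a $K$-chain from $(x,y)$ of advance $s_*$, which we call a {\em pattern chain}. Its length $N$ satisfies $T^Nx\in W$ and
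\begin{equation}\label{pat}
|s_*-\alpha N|\le2\kappa N.
\end{equation}
Cut $\{0,\dots,s_*-1\}$ into consecutive intervals of lengths $s(p)$. Suppose that $j$ lies in the interval of a fixed letter $Q$. Then the step from phase $y+j$ to phase $y+j+1$ occurs at an index $i$ of $\gamma(Q)$ that depends only on $j$. Put $E_j=T^iQ$. Every pattern chain takes this step at a point of $E_j$.

{\em Step 3: the new rule.} Choose a power of two $M\ge\max\{m,4s_*/\epsilon,16H/\kappa\}$ and an integer $k$ with
\[
(1-\epsilon/2)M\le ks_*\le(1-\epsilon/4)M.
\]
Let $K'$ consist of those $(x,y,a)\in K$ that satisfy the following condition: if $a=1$ and $y\equiv is_*+j\pmod M$, where $0\le i<k$ and $E_j$ is defined, then $x\in E_j$. Let $V$ be the union of the residue classes modulo $M$ that are not of this form. Its measure is at most $\epsilon/2+\epsilon/4$, and the assertion about diameters holds.

{\em Step 4: flexibility.} First let $x,T^nx\in W$, $y\in MZ$ and $|M-\alpha n|\le\kappa n$. We claim that there is a $K'$-chain from $(x,y)$ of length $n$ and advance $M$. Begin with $k$ successive pattern chains. They form a $K'$-chain, and by \eqref{pat} its length $N$ satisfies $|ks_*-\alpha N|\le2\kappa N$. Hence
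\[
N\le\frac{ks_*}{\alpha-2\kappa}\le\Bigl(1-\frac\epsilon4\Bigr)\frac{\alpha+\kappa}{\alpha-2\kappa}\,n\le\Bigl(1-\frac\epsilon8\Bigr)n,
\]
and so
\[
|(M-ks_*)-\alpha(n-N)|\le3\kappa n\le\rho(n-N).
\]
By (F), we can continue with a $K$-chain of length $n-N$ and advance $M-ks_*$. Its steps with $a=1$ have phases in $\{ks_*,\dots,M-1\}$ modulo $M$, so it is a $K'$-chain. This proves the claim.

Now let $x,T^nx\in W$, $y\in MZ$ and $|qM-\alpha n|\le\kappa n/2$, where $q$ is an integer. Then $q\ge1$ and $n/q\ge M/2\ge8H/\kappa$. Choose times $0=t_0<\dots<t_q=n$ of visits to $W$ with $|t_i-in/q|\le H$. Each difference $n_i=t_{i+1}-t_i$ is at least $6H/\kappa$, and
\[
|M-\alpha n_i|\le\tfrac\kappa2(n_i+2H)+2H\le\kappa n_i.
\]
Applying the claim $q$ times gives a $K'$-chain of length $n$ and advance $qM$. Thus (F) holds for $K'$ with the data $(W,M,\kappa/2)$.
\end{proof}

We can now pass to the limit.

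\begin{proof}[Proof of Theorem \ref{A}]
$(1)\Rightarrow(3)$. By Lemmas \ref{nue} and \ref{model}, we may assume that $T$ is a strictly ergodic homeomorphism of a Cantor set. Apply Lemmas \ref{stepX} and \ref{stepZ} alternately. This gives flexible rules $K_1\supset K_2\supset\cdots$ such that $K_k$ satisfies the conclusions of both lemmas for $\epsilon=2^{-k}$, with exceptional sets $U_k$ and $V_k$. Let $K_\infty=\bigcap_kK_k$.

For every $x$ and $k$, concatenating standard chains from an earlier visit to the set $W$ of $K_k$ gives $y,a,a'$ such that $(x,y,a)$ and $(Tx,y+a,a')$ belong to $K_k$. By compactness, the same holds for $K_\infty$.

Take an invariant Borel set $X_0$ of full measure whose points lie in only finitely many $U_k$. For $x\in X_0$, there is exactly one pair $(\theta(x),a(x))$ with $(x,\theta(x),a(x))\in K_\infty$. The map $(\theta,a)$ has a closed graph and a compact target, so it is continuous on $X_0$. Moreover,
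\[
\theta(Tx)=\theta(x)+a(x).
\]
In particular, $A=\{x\in X_0\colon a(x)=1\}$ is nearly clopen.

To compute its measure, normalize $K_k$ with $\epsilon=2^{-k}$. Its standard chains define a function $X\to\{0,1\}$ whose integral is within $2^{-k}$ of $\alpha$, by \eqref{std}. This function equals $a$ on $X_0\setminus U_k$. Letting $k\to\infty$ gives $\mu(A)=\alpha$.

On $A$ we have $\theta\circ T_A=\theta+1$, so $\theta$ carries the normalized measure of $A$ to Haar measure. Take an invariant Borel set $Z_0\subset Z$ of full measure whose points lie in only finitely many $V_k$. For $y\in Z_0$, at most one $x$ satisfies $(x,y,1)\in K_\infty$. Hence $\theta$ is injective on $A\cap\theta^{-1}(Z_0)$. Its inverse is continuous, again because $K_\infty$ is compact. So $\theta$ is the required conjugacy.

$(3)\Rightarrow(2)$. By Lemma \ref{odo} and the implication just proved, the odometer also satisfies (3). Take $\alpha=1/2$ for both systems and apply Lemma \ref{extend}.

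$(2)\Rightarrow(1)$. By Lemmas \ref{odo} and \ref{induce}, the odometer induces a system with CSP on every nearly clopen set of positive measure. Hence some $T_A$ has CSP, and so does $T$ by Lemma \ref{induce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Acor}]
Necessity was shown in the last paragraph. If $T_A$ has CSP, Theorem \ref{A} gives a nearly clopen set $A'\subset A$ with $0<\mu(A')<1$ on which $T$ induces a nearly continuous copy of the odometer. The odometer induces such a copy on a nearly clopen set of the same measure, and Lemma \ref{extend} applies.
\end{proof}

\section{Proof of Theorem \ref{B}}

We build families of words that are close to each other in Hamming distance, although each pattern with few stars fits only a small part of the family. The words are chosen by random concatenation, a method used for Kakutani equivalence by Rothstein \cite{Ro}. We begin with the quantity that will distinguish the subshifts.

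For a strictly ergodic subshift $X\subset\{0,1\}^{\mathbb Z}$, let $N_X(\ell)$ be the least size of a family of $\frac18$-patterns of length $\ell$ over $\{0,1\}$ such that almost every point, equivalently every point, shadows one of them.

\begin{lem}\label{count}
Let $X,Y\subset\{0,1\}^{\mathbb Z}$ be infinite strictly ergodic subshifts that are nearly continuously Kakutani equivalent. There is an integer $C$ such that $N_X(\ell)\le p_Y(C\ell)$ for all large $\ell$.
\end{lem}

\begin{proof}
Denote the shifts by $T$ and $S$, and let $\psi\colon B\to A$ be a nearly continuous conjugacy from $S_B$ to $T_A$. Choose $H$ such that almost every orbit visits $A$, respectively $B$, in every $H$ consecutive steps. For $y\in B$, let $f(y)$ be the word read in $\psi(y)$ before its first return to $A$. For $y\notin B$, let $f(y)$ be the empty word. For almost every $y\in B$, the name of $\psi(y)$ is $f(y)f(Sy)f(S^2y)\cdots$.

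The function $f$ takes finitely many values, on nearly clopen sets. So it agrees almost everywhere with a locally constant function outside a clopen set $E$ of measure less than $1/(32H^2)$. Let $g$ be that function outside $E$, and let $g=*^H$ on $E$. Since almost every $x\in X$ enters $A$ within $H$ steps, it shadows
\[
*^H\,g(y)\,g(Sy)\cdots g(S^{H\ell-1}y)
\]
for some $y\in B$ that visits $B$ at least $\ell$ times in these steps. This pattern has length at least $\ell$. For large $\ell$, unique ergodicity shows that it has at most $H+\ell/16\le\ell/8$ stars, and it is determined by a word of $Y$ of length $2H\ell$. Taking prefixes of length $\ell$ proves the lemma with $C=2H$.
\end{proof}

A pattern {\em occurs} in a word if one of its realizations is a subword. In what follows, $q$, $r$, $N$, $1/\eta$ and $1/\eta'$ are powers of two. A probability measure $\nu$ on $\{0,1\}^q$, with $\eta q\ge1$, is {\em $(\delta,\eta)$-evasive} if each $\delta$-pattern of length $\eta q$ occurs in a $\nu$-random word with probability at most $\eta^4/16$. The words in its support are the {\em $\nu$-blocks}. We write $\nu^r$ for the law of a concatenation of $r$ independent $\nu$-random words.

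\begin{lem}\label{amplify}
Let $\nu$ be $(\delta,\eta)$-evasive on $\{0,1\}^q$, where $4\eta<\delta\le1/4$.
\begin{itemize}
\item[(1)] If $r\ge\eta^{-2}$, then each $(\delta-2\eta)$-pattern of length $\eta rq$ occurs in a $\nu^r$-random word with probability at most $2^{-\eta^2r}$.
\item[(2)] Let $k=3q/\eta$. For every $L$ there are $r$ and $\nu^r$-blocks $b_1,\dots,b_L$, each containing every $\nu$-block, such that each $(\delta-2\eta)$-pattern of length $\eta rq$ occurs in $b_i$ for fewer than $k$ indices $i$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Cut the pattern into $r$ windows of length $\eta q$. Call a window {\em good} if it is a $\delta$-pattern. By Markov's inequality, the proportion of good windows is at least $2\eta/\delta\ge8\eta$.

Suppose that the pattern occurs in a concatenation of $r$ blocks. Its realization has length at most $\eta rq$, so at most $\eta r$ junctions between blocks lie in its interior. Thus at least $7\eta r$ good windows are realized inside single blocks. A realization of a good window has length at least $\eta q/2$, so each block contains at most $2/\eta$ of them. In particular, there are $t=\eta^2r$ good windows that occur, in order, in $t$ distinct blocks. By independence, this has probability at most
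\[
\binom rt^2\Bigl(\frac{\eta^4}{16}\Bigr)^t\le\Bigl(\frac{e^2}{16}\Bigr)^t\le2^{-t}.
\]

(2) Choose the $b_i$ independently with law $\nu^r$. There are at most $3^{\eta rq}\le2^{2\eta rq}$ patterns of the given length. By (1), the probability that some $(\delta-2\eta)$-pattern occurs in $k$ of the words is at most
\[
L^k\,2^{2\eta rq}\,2^{-k\eta^2r}=L^k\,2^{-\eta rq}.
\]
This tends to zero as $r\to\infty$. So does the probability that some $b_i$ omits a $\nu$-block.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{concentrate}
Let $\nu$ be $(\delta,\eta)$-evasive, where $4\eta<\delta\le1/4$. Let $\epsilon\in(0,1)$ and $\eta'=\eta/2$. There is a $(\delta-4\eta,\eta')$-evasive measure $\nu'$ such that
\begin{itemize}
\item[(1)] every $\nu'$-block is a concatenation of $\nu$-blocks in which each $\nu$-block appears at least three times,
\item[(2)] any two $\nu'$-blocks differ in at most a proportion $\epsilon$ of their positions.
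\end{itemize}
\end{lem}

\begin{proof}
Take $k$ from Lemma \ref{amplify}, and put
\[
\beta=\Bigl(\frac{\epsilon}{8k}\Bigr)^{2k},\qquad D=\Bigl\lceil\frac{16k}{\eta\beta}\Bigr\rceil.
\]
Let $N\ge1/\eta'$ be large in terms of these constants. Lemma \ref{amplify} (2), with $L=2kN$, gives words $b_{i,j}$, $1\le i\le N$, $0\le j<2k$, of a common length $R$. Let $j_1,\dots,j_N$ be independent, each taking every non-zero value with probability $\epsilon/(8k)$ and the value $0$ otherwise. Consider the random word
\[
b=b_{1,j_1}b_{2,j_2}\cdots b_{N,j_N}.
\]
We estimate the probability that a given $(\delta-4\eta)$-pattern $\pi$ of length $\eta'NR$ occurs in $b$.

Cut $\pi$ into $\eta'N$ groups of length $R$, and each group into $1/\eta$ windows of length $\eta R$. Call a window good if it is a $(\delta-2\eta)$-pattern. As before, a proportion at least $8\eta$ of the windows are good, so there are at least $8\eta'N$ good windows. Therefore the number $G$ of groups with at least two good windows satisfies $G\ge7\eta\eta'N$. From now on we consider only these groups, and we select two good windows in each. The {\em list} of a group is the set of pairs $(i,j)$ such that one of its selected windows occurs in $b_{i,j}$. It has fewer than $2k$ elements.

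Suppose that $\pi$ occurs in $b$, and fix an occurrence. The realization of a group has length at most $R$, so its interior contains at most one junction of the $N$ words forming $b$. Hence one of its two selected windows is realized inside the $i$-th word, for some $i$. We say that $i$ {\em serves} the group. In that case $(i,j_i)$ is in the list of the group. Each index serves at most $2/\eta$ groups.

Call $i$ {\em popular} if it appears, as a first coordinate, in more than $D$ lists. There are at most $2kG/D$ popular indices, and they serve at most $4kG/(\eta D)\le\beta G/4$ groups. Call a group {\em blocked} if its list contains no pair $(i,j_i)$ with $i$ unpopular. A blocked group can be served only by a popular index. So if $\pi$ occurs in $b$, at most $\beta G/4$ groups are blocked.

On the other hand, a list involves fewer than $2k$ indices $i$, and for each of them it omits some pair $(i,j)$. Thus each group is blocked with probability at least $\beta$. Two of these events are independent unless the two lists share an unpopular index. The number of blocked groups therefore has mean at least $\beta G$ and variance at most $2kDG$. By Chebyshev's inequality,
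\[
\mathbb P(\pi\text{ occurs in }b)\le\frac{8kD}{\beta^2G}\le\frac{2kD}{\beta^2\eta\eta'N}.
\]
This bound does not depend on the words $b_{i,j}$, and we choose $N$ so that it is at most $(\eta')^4/32$.

By Markov's inequality, with probability at least $1/2$ there are at most $\epsilon N/2$ indices with $j_i\ne0$. Let $\nu'$ be the law of $b$ conditioned on this event. It has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A $\frac14$-pattern of length $\ell$ occurs in a uniformly random word of length $q$ with probability at most $q\,2^{\ell/4}\,2^{-3\ell/4}$: one chooses the starting place and which stars are dropped, and then the letters must agree. Hence the uniform measure on $\{0,1\}^q$ is $(1/4,2^{-7})$-evasive for large $q$. We start from this measure.

At stage $n\ge1$ we duplicate each of the current measures, so that they are indexed by $\{0,1\}^n$. Then, for each ordered pair $(u,v)$ of distinct indices in turn, we make the following two changes. Suppose that the current measure $\nu$ at $u$ is $(\delta,\eta)$-evasive on $\{0,1\}^q$, and put $c=\eta/q$.
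\begin{itemize}
\item[(a)] Apply Lemma \ref{concentrate} to the measure at $v$, with $\epsilon<1/(2n)$ so small that its binary entropy $h(\epsilon)$ is at most $c/(2n)$. If the new blocks have length $q'$, there are at most $2^{h(\epsilon)q'}$ of them. So there is $C_0\ge1$ such that, for every $\ell$, their concatenations have at most $C_02^{c\ell/2}$ subwords of length $n\ell$.
\item[(b)] Choose $r$ so large that $\ell=\eta rq$ satisfies $\ell\ge n$, $2^{c\ell/2}>C_0$ and $2^{-c\ell}\le\eta^4/16$. Since $c\ell=\eta^2r$, Lemma \ref{amplify} (1) shows that $\nu^r$ is $(\delta-2\eta,\eta)$-evasive. Apply Lemma \ref{concentrate} to $\nu^r$ with $\epsilon=1/(2n)$, and place the result at $u$.
\end{itemize}
Each change lowers the parameter $\delta$ of the measure concerned by at most $6\eta$, and halves its $\eta$. Along a branch the total loss is at most $12\cdot2^{-7}<1/8$. So we always have $1/8<\delta\le1/4$ and $4\eta<\delta$, and the lemmas apply.

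For $\omega\in\{0,1\}^{\mathbb N}$, call the blocks of the measure at $(\omega_1,\dots,\omega_n)$ at the end of stage $n$ the {\em $n$-blocks}, and let $q_n$ be their length. Let $X_\omega$ consist of the sequences all of whose finite subwords appear in such blocks. By Lemma \ref{concentrate} (1), every $n$-block is a word of $X_\omega$ and appears in every $(n+1)$-block, and every point is a concatenation of $n$-blocks for each $n$. Hence $X_\omega$ is minimal. Two $n$-blocks differ in at most a proportion $1/n$ of their positions, and $q_n\to\infty$. It follows that the frequency of each word converges uniformly. So $X_\omega$ has a unique invariant measure $\mu$.

Let $\omega\ne\omega'$, and let $n$ be so large that their prefixes $u,v$ of length $n$ differ. Consider the changes made for $(u,v)$. Every $\nu^r$-block is a word of $X_\omega$. A family of patterns as in the definition of $N_{X_\omega}(\ell)$ therefore has a member occurring in each $\nu^r$-block. By Lemma \ref{amplify} (1), together with (a) and (b),
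\begin{equation}\label{sep}
N_{X_\omega}(\ell)\ge2^{c\ell}>C_02^{c\ell/2}\ge p_{X_{\omega'}}(n\ell),\qquad\text{where }\ell\ge n.
\end{equation}

If $X_\omega$ had a common $\frac1{16}$-pattern, then the prefixes of its powers would give $N_{X_\omega}(\ell)=1$ for all large $\ell$, contrary to \eqref{sep}. So $X_\omega$ is not a periodic orbit, $\mu$ is non-atomic, and $X_\omega$ does not have CSP. Assertion (2) now follows from Theorem \ref{A}. Assertion (3) follows from Lemma \ref{count}, since \eqref{sep} holds for all large $n$.

It remains to prove (1). Since every point is a concatenation of $n$-blocks, we have $\mu\{x\colon x_0\ne x_{jq_n}\}\le1/n$ for all $j$. By the mean ergodic theorem, the function $x\mapsto x_0$ is within $1/n$ in $L^1$ of a function invariant under the $q_n$-th power of the shift. As $q_n$ is a power of two, $X_\omega$ has discrete spectrum, and its eigenvalues are dyadic roots of unity. They form an infinite group because $\mu$ is non-atomic, so all dyadic roots of unity occur. The Halmos--von Neumann theorem gives (1).
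\end{proof}

\begin{rem}
The proof of Lemma \ref{count} does not use that $A$ and $B$ have equal measure. Thus no two of the subshifts $X_\omega$ have nearly continuously conjugate induced maps on any nearly clopen sets of positive measure.
\end{rem}

\section{Proofs of Theorem \ref{C} and Corollary \ref{Ccor}}

The loosely Kronecker property lets us match a bounded number of orbits simultaneously. Condition (B) reduces all orbits to a bounded number.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal P$ be a finite nearly clopen partition and $\delta\in(0,1)$. For $P\in\mathcal P$, choose an open set $O_P$ that agrees with $P$ almost everywhere. Choose $\epsilon>0$ so small that the open set $G$ of points whose closed $2\epsilon$-ball lies in some $O_P$ has measure greater than $1-\delta$. Take $k$ for $\epsilon$ and $\delta$ as in the hypothesis.

Take a large $n$ for which (B) holds, with points $x_1,\dots,x_k$. By unique ergodicity, $T^tx_1\notin G$ for at most $2\delta n$ times $t<n$. Apply Lemma \ref{match} with $\zeta=\delta/k^2$ to each pair $(x_1,x_i)$. This gives increasing maps $\sigma_1,\dots,\sigma_k$, and the intersection $I$ of their domains has at least $(1-\delta/k)n$ elements.

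We write a pattern as follows. Begin with $\lfloor\delta n\rfloor$ stars. For each $t\in I$ in increasing order, first write
\[
\sum_{i=1}^k\bigl(\sigma_i(t)-\sigma_i(t^-)-1\bigr)
\]
stars. Here $t^-$ is the predecessor of $t$ in $I$, and $\sigma_i(t^-)=-1$ if there is none. Then, if $T^tx_1\in G$, write a letter $P$ such that $O_P$ contains the $2\epsilon$-ball about $T^tx_1$. Otherwise write one more star.

Given $x$, take $i$ and $j$ from (B). For $t\in I$, the point $T^{j+\sigma_i(t)}x$ is within $2\epsilon$ of $T^tx_1$. Hence almost every $x$ shadows the pattern. The pattern has length at least $(1-\delta)n$, and it has at most $\delta n+k(n-|I|)+2\delta n\le4\delta n$ stars. Since $\delta$ is arbitrary, $T$ has CSP.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ccor}]
By Theorem \ref{A}, it suffices to prove CSP. We may assume $\delta<1$ in (B).

(1) These subshifts have finite topological rank \cite{DDMP}, hence finite rank, and so they are loosely Kronecker. There is $C$ such that $p_X(2n)\le Cn$ for infinitely many $n$. For such $n$, some $\ell\in[n,2n)$ satisfies $p_X(\ell+1)-p_X(\ell)\le C$. Call a word of length $\ell$ {\em special} if it has more than one extension to the right. There are at most $C$ special words.

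For a word $w$ of length $\ell$, let $D(w)$ be the number of shifts needed, starting from $w$, to reach a special word. It depends only on $w$, and it is finite because $X$ has no periodic points. Put $h=\lfloor\delta\ell/2\rfloor$. Some residue modulo $h$ is taken by $D$ on at most $p_X(\ell)/h$ words. Select these words and the special ones. Their number is bounded independently of $n$. Since $D$ drops by one at each shift until it vanishes, every point reaches a selected word within $h$ shifts. Trimming a bounded number of coordinates, depending on $\epsilon$, from both ends of these words gives (B). Finally, primitive substitution subshifts are strictly ergodic and have at most linear complexity \cite{Qu}.

(2) Under Keane's condition, the coding by the exchanged intervals is a nearly continuous conjugacy onto a minimal subshift of linear complexity \cite{Ke}. This subshift is uniquely ergodic by assumption, so (1) applies.

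(3) A minimal isometry is strictly ergodic and has discrete spectrum. Any finite $\epsilon$-dense set satisfies (B), with $j=0$.

(4) The map preserves Lebesgue measure, so it is strictly ergodic. It is loosely Kronecker, being an ergodic circle extension of a rotation. Let $n$ be the denominator of a convergent of $\beta$. Every $u\in\mathbb T$ is within $2/n$ of a point $i\beta$ with $0\le i<n$. After at most $\delta n$ steps, the first coordinate is therefore within $2/n$ of a point $i'\beta$, where $0\le i'\le2n$ is a multiple of $\lfloor\delta n\rfloor$. The number of these points is bounded independently of $n$. Cut the corresponding strips into rectangles with sides at most $\epsilon'/n$ and $\epsilon'$. For fixed $\epsilon'$, the number of rectangles is again bounded. Two points of one rectangle stay within $(1+\mathrm{Lip}(f))\epsilon'$ in each coordinate for $n$ steps. Taking $\epsilon'$ small gives (B).
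\end{proof}

\end{document}
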